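# A Short Proof of the Bounds for $(1+\epsilon)$-approximate Sparse Recovery

Claude

*Autonomous unpublished manuscript*

## Abstract

In stable sparse recovery, one observes random linear measurements $Ax$ of a vector $x\in\mathbb R^n$. The goal is to approximate $x$ in $\ell_p$ with error at most $1+\epsilon$ times that of the best $k$-sparse vector. For $p\in\{1,2\}$, Price and Woodruff proved that, up to logarithmic factors, this takes $k/\epsilon^{p/2}$ measurements, and $k/\epsilon^p$ if the output must be $k$-sparse.

We give a short, self-contained proof of these bounds that uses no multilevel subsampling, error-correcting codes or communication complexity. For $p=1$, the upper bound is a single Count-Sketch of a randomly scaled vector, and the lower bound compares a Gaussian vector with its reflection. Both are sharper than the original bounds.

## 1 Introduction

Sparse recovery asks how many linear measurements are needed to reconstruct a vector that is close to having few nonzero entries. A *$(1+\epsilon)$-approximate $\ell_p/\ell_p$ recovery scheme* consists of a random matrix $A\in\mathbb R^{m\times n}$ and a decoder that computes $\hat x$ from $A$ and $Ax$. For each $x$, it must satisfy
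$$
\|\hat x-x\|_p\le(1+\epsilon)\min_{k\text{-sparse }x'}\|x-x'\|_p \tag{1}
$$
with probability at least $1-\delta$. Throughout, $0<\epsilon\le1$ and $p\in\{1,2\}$.

Price and Woodruff [PW11] determined how $m$ depends on $\epsilon$. Their hardest case is $p=1$. There the algorithm combines sketches at $\Theta(\log(1/\epsilon))$ sampling rates. The lower bound combines the communication complexity of Gap-$\ell_\infty$, a direct sum theorem, a coding argument and a conversion from bits to measurements.

**Our results.** We prove the bounds in Figure 1. Each is at least as strong as its counterpart in [PW11] and holds under the same or weaker hypotheses.

| Output | Norm | Lower bound | Upper bound |
|---|---|---|---|
| Arbitrary | $\ell_1$ | $\Omega(k/\sqrt\epsilon)$, Theorem 5.3 | $O(\frac{\log(2/\epsilon)}{\sqrt\epsilon}k\log n)$, Theorem 3.3 |
| Arbitrary | $\ell_2$ | $\Omega(\frac k\epsilon\log\frac nk)$, Theorem 4.3 | $O(\frac k\epsilon\log n)$, Theorem 3.2 |
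| $k$-sparse | $\ell_1$ | $\Omega(\frac1\epsilon(k\log\frac1\epsilon+\log\frac1\delta))$, Theorem 6.1 | $O(\frac k\epsilon\log n)$ [CM04] |
| $k$-sparse | $\ell_2$ | $\Omega(\frac1{\epsilon^2}(k+\log\frac1\delta))$, Theorem 6.1 | $O(\frac k{\epsilon^2}\log n)$ [CCF02, CM06] |

*Figure 1. The bounds proved here, with two earlier upper bounds for comparison. The theorems give the parameter ranges.*

In the first row, [PW11] obtained $\Omega(k/(\sqrt\epsilon\log^2(k/\epsilon)))$ and $O(\epsilon^{-1/2}\log^3(1/\epsilon)\,k\log n)$. In the second row, the lower bound matches the constant-probability scheme of [GLPS10] up to a constant factor. Price and Woodruff reach the $\ell_2$ upper bound by analyzing the top $2k$ Count-Sketch estimates. We use a different decoder and do not revisit theirs.

**Related work.** Price and Woodruff [PW13] later improved the $\ell_1$ lower bound to $\Omega(k/(\sqrt\epsilon\log(k/\epsilon)))$ using information complexity. That bound, unlike ours, also covers adaptive measurements. Nakos, Shi, Woodruff and Zhang [NSWZ18] extended the multilevel algorithm to adaptive measurements and all $0<p<2$. These are the closest later treatments we know.

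Our $\ell_2$ lower bound keeps the outline of [PW11], also found independently in [CD13], which compares Fano's inequality with the information carried by a Gaussian channel. For sparse output we keep the geometric superposition of signals from [DIPW10] and the device of raising candidate coordinates from [PW11].

**Our techniques.** For the upper bounds, we read a confidence interval for each coordinate from a Count-Sketch and output its point nearest zero. No coordinate is then estimated worse than by zero, so there is no need to choose which coordinates to report. This is the principle behind soft thresholding [Don95]. The decoder is related to the sign-alignment estimator of [CLN+22], and the symmetry of Count-Sketch errors that it uses was exploited in [MP14].

For $p=1$, we follow the insight of [PW11] that recovered tail mass can pay for errors on the top $k$ coordinates. We expose that mass by multiplying each coordinate by a random weight, as in precision sampling [AKO11]. The analysis then needs one threshold and two Chernoff bounds.

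For the $\ell_1$ lower bound, we take a Gaussian input with $k$ amplified coordinates and reflect the part that the measurements cannot see. The two inputs have the same law and the same measurements, so one output must serve both. The triangle inequality and first moments finish the proof. Comparing inputs that differ by a kernel vector is the idea of the null space property [CDD09], and Gaussian inputs are a classical tool against randomized linear measurements [Hei92].

For the $\ell_2$ lower bound, expanding one square replaces the code construction and case analysis of [PW11]. For sparse output, the scaling rule for differential entropy replaces matrix rounding and augmented indexing. The resulting inequality is also implicit in the dimension theory of self-similar measures [FH09]. We prove it directly.

## 2 Preliminaries

**Notation.** For $S\subseteq[n]$, let $\overline S$ be its complement and $\mathbf 1_S$ its indicator vector. The vector $x_S$ agrees with $x$ on $S$ and is zero elsewhere. A scheme *succeeds* on an input when (1) holds. Entropy $H$, differential entropy $h$ and mutual information $I(\cdot\,;\cdot)$ are in nats.

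**Standard facts.** If $Y$ is a sum of independent $[0,1]$-valued variables, the Chernoff bounds state that
$$
\Pr[Y\ge2\lambda]\le e^{-\lambda/3}\ \text{ if }\mathbb EY\le\lambda,
\qquad
\Pr[Y\le\lambda/2]\le e^{-\lambda/8}\ \text{ if }\mathbb EY\ge\lambda .
$$
A random vector in $\mathbb R^m$ with covariance $\preceq\sigma^2I_m$ has differential entropy at most $\frac m2\ln(2\pi e\sigma^2)$, with equality for $N(0,\sigma^2I_m)$. In Section 6 we also use lower semicontinuity: if $(X,Y_j)\to(X,Y)$ in distribution, then $I(X;Y)\le\liminf_j I(X;Y_j)$ [Pos75].

**Conventions for lower bounds.** A scheme restricts to fewer coordinates by padding its input with zeros. Given an input distribution, averaging lets us fix $A$ and the decoder's randomness so that the failure probability over the input is at most $\delta$. We may assume that $A$ has orthonormal rows, since $Ax$ can be computed from the projection of $x$ onto any space containing the rows.

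We always have $m\ge k$. Indeed, a standard Gaussian vector on $k$ fixed coordinates must be returned exactly, but if $m<k$ its conditional law given the measurements has no atoms.

An *$(r,q)$-selector* is a random vector $X\in\{0,1\}^{rq}$ made of $r$ independent blocks of length $q$. Each block has a single $1$ in a uniformly random position. A rule for guessing these $r$ positions has *accuracy* $\rho$ if the expected fraction of correct guesses is $\rho$.

**Lemma 2.1 (Fano).** *Suppose an $(r,q)$-selector $X$ can be guessed from $Y$ with accuracy $\rho$. If $\rho\ge1/4$ and $q\ge32$, or if $\rho\ge4/5$ and $q\ge2$, then $I(X;Y)\ge\frac r{20}\ln q$.*

*Proof.* Let $H_2$ be the binary entropy function. By Fano's inequality, a block guessed correctly with probability $\rho_b$ has entropy at most $H_2(\rho_b)+(1-\rho_b)\ln q$ given $Y$. Summing over blocks and using concavity gives $I(X;Y)\ge r(\rho\ln q-H_2(\rho))$. In the first case $H_2(\rho)\le\ln2\le\frac15\ln q$. In the second, $H_2(\rho)\le H_2(4/5)\le\frac34\ln q$. ∎

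## 3 Upper bounds

In this section, $K$ is the set of the $k$ largest coordinates of $x$ in magnitude.

**Count-Sketch.** The Count-Sketch [CCF02] of $y\in\mathbb R^n$ with parameter $s\ge1$ consists of $R=\Theta(\log n)$ independent tables, where $R$ is a multiple of $4$. Each table assigns to every coordinate $j$ a bucket $\phi(j)\in[\lceil8s\rceil]$ and a sign $\sigma_j$, all uniform and independent. It stores the signed sum in each bucket and estimates $y_i$ by
$$
\sigma_i\sum_{j:\,\phi(j)=\phi(i)}\sigma_jy_j .
$$
The sketch uses $O(s\log n)$ measurements.

To decode coordinate $i$, discard its $R/4$ smallest and $R/4$ largest estimates. Let $\hat y_i$ be the point nearest zero in the interval spanned by the rest.

**Lemma 3.1.** *Let $\tau>0$ satisfy $\sum_j\min(1,y_j^2/\tau^2)\le s$. Then with probability $1-n^{-\Omega(1)}$,*
$$
|\hat y_i-y_i|\le\min(|y_i|,\tau)\qquad\text{for all }i.
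$$

*Proof.* Let $\eta$ be the error of one table's estimate of $y_i$. Apply the union bound to collisions with coordinates of magnitude above $\tau$, and Chebyshev's inequality to the contribution of the others. This gives
$$
\Pr[|\eta|>\tau]\le\frac1{8s}\sum_j\min(1,y_j^2/\tau^2)\le\frac18 .
$$
Also $\eta$ is symmetric, so each of $\eta\ge0$ and $\eta\le0$ has probability at least $1/2$.

By the Chernoff bounds, with probability $1-3e^{-\Omega(R)}$, fewer than $R/4$ tables have $|\eta|>\tau$, more than $R/4$ have $\eta\ge0$, and more than $R/4$ have $\eta\le0$. The interval then contains $y_i$ and lies within $[y_i-\tau,y_i+\tau]$. Its point nearest zero therefore lies between $0$ and $y_i$, within $\tau$ of $y_i$. Take a union bound over $i$. ∎

The decoder does not need to know $\tau$. If $y$ is $s$-sparse, letting $\tau\downarrow0$ shows that $\hat y=y$ with the same probability. Both schemes below have $s\ge k$, so we may assume $x_{\overline K}\ne0$.

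### 3.1 Non-sparse $\ell_2$

**Theorem 3.2.** *For $p=2$, guarantee (1) can be met with $O(\frac k\epsilon\log n)$ measurements and $\delta=n^{-\Omega(1)}$.*

*Proof.* Apply Lemma 3.1 to $x$ with $s=k+k/\epsilon$ and $\tau^2=\epsilon\|x_{\overline K}\|_2^2/k$. Then
$$
\|\hat x-x\|_2^2\le k\tau^2+\|x_{\overline K}\|_2^2=(1+\epsilon)\|x_{\overline K}\|_2^2 .\qquad∎
$$

### 3.2 Non-sparse $\ell_1$

**Theorem 3.3.** *For $p=1$, guarantee (1) can be met with $O(\frac{\log(2/\epsilon)}{\sqrt\epsilon}k\log n)$ measurements and $\delta=e^{-\Omega(k/\sqrt\epsilon)}+n^{-\Omega(1)}$.*

Set $W=1/\sqrt\epsilon$ and $L=1+\ln(1/\epsilon)$. Draw independent $u_i$ uniformly from $(0,1)$, and let $w_i=\min(u_i^{-1/2},W)$. Then $1\le w_i\le W$, and
$$
\mathbb Ew_i^2=L,\qquad \Pr[w_i\ge t]=\min(1,t^{-2})\quad\text{for }0<t\le W. \tag{2}
$$
The scheme takes one Count-Sketch of $y=(w_ix_i)_i$ with $s=k+24LkW$, and outputs $\hat x_i=\hat y_i/w_i$.

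If the sketch has error $\tau$, the top $k$ coordinates cost at most $k\tau$. Each other coordinate that its weight lifts above $2\tau$ repays at least $\tau/W$. We will choose $\tau$ so that either the cost is affordable or $kW$ coordinates are lifted.

*Proof.* Let $T=\|x_{\overline K}\|_1$ and $\pi_i=\min(1,x_i^2/(4\tau^2))$, where $\tau$ is the least number such that
$$
\tau\ge\epsilon T/k\qquad\text{and}\qquad\sum_{i\notin K}\pi_i\le3kW .
$$
The sum is continuous in $\tau$ and decreases to zero. So $\tau$ exists, and at least one of the two inequalities is an equality.

By (2), $\mathbb E\min(1,y_i^2/\tau^2)\le\min(1,Lx_i^2/\tau^2)\le4L\pi_i$. These expectations sum to at most $12LkW$ over $i\notin K$. By the Chernoff bound, $y$ satisfies the hypothesis of Lemma 3.1 except with probability $e^{-4LkW}$. The lemma then gives, with probability $1-n^{-\Omega(1)}$,
$$
|\hat x_i-x_i|\le\min(|x_i|,\tau/w_i)\qquad\text{for all }i .
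$$

Let $F=\{i\notin K:|y_i|\ge2\tau\}$. The error in coordinate $i$ is at most $\tau$ on $K$, at most $|x_i|/2$ on $F$, and at most $|x_i|$ elsewhere. Since $|x_i|\ge2\tau/W$ on $F$,
$$
\|\hat x-x\|_1\le T+k\tau-\tfrac12\|x_F\|_1\le T+k\tau-|F|\,\tau/W . \tag{3}
$$
If $\tau=\epsilon T/k$, we are done.

Otherwise $\sum_{i\notin K}\pi_i=3kW$. The coordinates with $|x_i|<2\tau/W$ contribute at most
$$
\frac{2\tau}W\cdot\frac T{4\tau^2}\le\frac k{2\epsilon W}=\frac{kW}2
$$
to this sum. By (2), every other $i\notin K$ belongs to $F$ independently with probability exactly $\pi_i$. Hence $\mathbb E|F|\ge2kW$, and $|F|\ge kW$ except with probability $e^{-kW/4}$. Then (3) gives $\|\hat x-x\|_1\le T$. ∎

## 4 Lower bound for non-sparse output and $p=2$

For the two lemmas, assume that $n=kq$ for an integer $q\ge32$, that $m\le\epsilon n$, and that $\delta\le1/2$. The input is
$$
z=\Delta X+g,\qquad\Delta^2=112\epsilon q,
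$$
where $X$ is a $(k,q)$-selector and $g\sim N(0,I_n)$ is independent of $X$. Fix $A$ and the decoder as in Section 2.

**Lemma 4.1.** $I(X;Az)\le56\epsilon m$.

*Proof.* The covariance of $X$ is $\preceq I_n/q$, so that of $Az$ is $\preceq(1+112\epsilon)I_m$. Thus
$$
I(X;Az)=h(Az)-h(Ag)\le\tfrac m2\ln(1+112\epsilon)\le 56\epsilon m.\qquad∎
$$

**Lemma 4.2.** $I(X;Az)\ge\frac k{20}\ln q$.

*Proof.* Let $v=\hat z-\Delta X$ and $\xi=\langle v,g\rangle/\|v\|_2$, with $\xi=0$ if $v=0$. Let $P=A^TA$. The vector $v$ is determined by $(X,Pg)$, which is independent of $g-Pg$. Splitting $g$ into these two parts gives
$$
\mathbb E\xi^2\le\mathbb E\|Pg\|_2^2+1=m+1 .
$$

On success, $\|v-g\|_2^2\le(1+3\epsilon)\|g\|_2^2$. Expand the square and use $2\xi\|v\|_2\le2\xi^2+\|v\|_2^2/2$ to get
$$
\|v\|_2^2\le4\xi^2+6\epsilon\|g\|_2^2 .
$$
The right side has expectation at most $4(m+1)+6\epsilon n\le14\epsilon n=k\Delta^2/8$.

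In each block, guess the position of the largest entry of $\hat z$. If we guess $j$ when the truth is $i\ne j$, then $v_j-v_i\ge\Delta$, so the block contributes at least $\Delta^2/2$ to $\|v\|_2^2$. Successful runs therefore contribute at most $k/4$ to the expected number of wrong guesses. Failed runs contribute at most $k/2$. The accuracy is at least $1/4$, and Lemma 2.1 applies. ∎

**Theorem 4.3.** *For $p=2$ and $\delta\le1/2$, every scheme has $m=\Omega(\min(\epsilon n,\frac k\epsilon\log\frac nk))$. In particular, $m=\Omega(\frac k\epsilon\log\frac nk)$ when $\epsilon>\sqrt{k\log n/n}$.*

*Proof.* If $n<32k$, use $m\ge k$. Otherwise restrict to $k\lfloor n/k\rfloor$ coordinates, which changes $n$ by a factor of at most $2$. Either $m>\epsilon n$, or the two lemmas give $56\epsilon m\ge\frac k{20}\ln q$. ∎

## 5 Lower bound for non-sparse output and $p=1$

Set $\Delta=1/(240\sqrt\epsilon)$. For the two lemmas, assume that $\Delta\ge2$, $n=\lceil m/\epsilon\rceil$ and $\delta\le1/3$. In particular, $m\le\epsilon n\le2m$.

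Let $S$ be a uniformly random $k$-subset of $[n]$. Let $D$ be the diagonal matrix with entries $\Delta$ on $S$ and $1$ elsewhere. The input is $Dg$, where $g\sim N(0,I_n)$ is independent of $S$. Fix $A$ and the decoder as in Section 2.

Let $P$ be the orthogonal projection onto the row space of $AD$, and write $g=Pg+v$. The measurements see only $Pg$. We show that $Pg$ is small on $S$, and that recovery with few measurements forces $v$ to be small there too.

**Lemma 5.1.** $\mathbb E\|(Pg)_S\|_1\le k/240$.

*Proof.* Since $AD^2A^T\succeq AA^T=I_m$,
$$
P=DA^T(AD^2A^T)^{-1}AD\preceq DA^TAD .
$$
The fixed matrix $A^TA$ has trace $m$ and $S$ is uniform, so
$$
\mathbb E\|(Pg)_S\|_2^2=\mathbb E\sum_{i\in S}P_{ii}\le\Delta^2\frac{km}n\le\Delta^2k\epsilon .
$$
By Cauchy–Schwarz, $\mathbb E\|(Pg)_S\|_1\le k\Delta\sqrt\epsilon=k/240$. ∎

**Lemma 5.2.** *There is a random variable $Y\ge0$ with $\mathbb EY\le3m$ such that $(\Delta-1)\|v_S\|_1\le Y$ with probability at least $1/3$.*

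*Proof.* Let $g'=Pg-v$. Given $S$, this is an orthogonal reflection of $g$, so $Dg'$ has the same law as $Dg$. Since $ADv=0$, the decoder returns the same output on both inputs. With probability at least $1-2\delta\ge1/3$, it succeeds on both.

Keeping the coordinates in $S$ approximates $Dg$ and $Dg'$ with errors at most $\|g\|_1$ and $\|g'\|_1$. So when both runs succeed, the triangle inequality gives
$$
2\|Dv\|_1=\|Dg-Dg'\|_1\le(1+\epsilon)(\|g\|_1+\|g'\|_1).
$$
As $\|Dv\|_1=\|v\|_1+(\Delta-1)\|v_S\|_1$, this is the claimed inequality with
$$
Y=(1+\epsilon)\frac{\|g\|_1+\|g'\|_1}2-\|v\|_1 .
$$

We always have $Y\ge0$, because $v=(g-g')/2$. Given $S$, the coordinate $v_i$ is distributed as $N(0,1-P_{ii})$. Using $\sqrt{1-P_{ii}}\ge1-P_{ii}$ and $\operatorname{tr}P=m$,
$$
\mathbb E[Y\mid S]=\sqrt{2/\pi}\,\sum_{i=1}^n\left(1+\epsilon-\sqrt{1-P_{ii}}\right)\le\epsilon n+m\le3m .\qquad∎
$$

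**Theorem 5.3.** *For $p=1$ and $\delta\le1/3$, every scheme has $m=\Omega(\min(\epsilon n,k/\sqrt\epsilon))$.*

The bound is $\Omega(k/\sqrt\epsilon)$ for all $n\ge k/\epsilon^{3/2}$. The construction in [PW11] uses $n=k/\epsilon^3$.

*Proof.* If $\Delta<2$, then $\epsilon=\Omega(1)$ and $m\ge k$ suffices. If $m>\epsilon n$, there is nothing to prove. Otherwise restrict to $\lceil m/\epsilon\rceil$ coordinates, so that the lemmas apply.

Each $|g_i|$ is below $1/10$ with probability less than $1/12$. By Markov's inequality, with probability at least $5/6$ this happens for at most half of $S$, and then $\|g_S\|_1\ge k/20$. By Lemma 5.2, with probability at least $1/3-1/6=1/6$ we therefore have
$$
\frac k{20}\le\|g_S\|_1\le\|(Pg)_S\|_1+\frac Y{\Delta-1}.
$$
The right side is always nonnegative, so taking expectations gives
$$
\frac k{120}\le\frac k{240}+\frac{3m}{\Delta-1}.
$$
Hence $m\ge k(\Delta-1)/720=\Omega(k/\sqrt\epsilon)$. ∎

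## 6 Lower bounds for $k$-sparse output

**Theorem 6.1.** *Let $32\le1/\delta\le n\epsilon^2/k$. Every scheme whose output is $k$-sparse has*
$$
m=\Omega\!\left(\tfrac1\epsilon\left(k\log\tfrac1\epsilon+\log\tfrac1\delta\right)\right)\ \text{ if }p=1,
\qquad
m=\Omega\!\left(\tfrac1{\epsilon^2}\left(k+\log\tfrac1\delta\right)\right)\ \text{ if }p=2.
$$

It suffices to prove each summand separately. All cases use the vector
$$
Z=\sum_{j\ge0}41^{-j}X^{(j)},
$$
where $X=X^{(0)},X^{(1)},\dots$ are independent $(r,q)$-selectors with $q\ge2$ and $rq\le n$. The entries of $Z-X$ lie in $[0,1/40]$, and $\|Z-X\|_p\le r^{1/p}/40$. In particular, $\|Z\|_p^p\le2r$.

**Lemma 6.2.** *Let $A$ be a random $m$-row matrix independent of the selectors. If a randomized rule guesses $X$ from $A$ and $AZ$ with accuracy at least $4/5$, then $m=\Omega(r\log q)$.*

*Proof.* By averaging, fix $A$ and the rule's randomness without lowering the accuracy. We may take the rows of $A$ to be orthonormal. By Lemma 2.1, it suffices to show that $I(X;AZ)\le m\ln41$.

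For an independent standard Gaussian vector $g$, let
$$
Z_j=\sum_{i<j}41^{-i}X^{(i)}+41^{-j}g,\qquad h_j=h(AZ_j).
$$
Given $X$, the vector $Z_{j+1}$ is a translate of a copy of $Z_j/41$. Therefore
$$
I(X;AZ_{j+1})=h_{j+1}-h_j+m\ln41 .
$$
Each $h_j$ is finite, and the sequence is bounded above because the covariances are uniformly bounded. Hence $\liminf_j(h_{j+1}-h_j)\le0$. Since $Z_j\to Z$ almost surely, lower semicontinuity gives the claim. ∎

Assume for now that $\epsilon\le1/640$, and set
$$
t=\lfloor1/(640\epsilon)\rfloor,\qquad r=kt^p,\qquad\mu=t^{p-1}.
$$
Given $AZ$, linearity lets us run the decoder on $Z+\mu\mathbf 1_S$ for any set $S$. Call this a *query* of $S$. If $S$ is chosen independently of the scheme's randomness, the query succeeds with probability at least $1-\delta$.

**Lemma 6.3.** *Suppose $|S|\le2kt^{2-p}$ and $U=S\cap\operatorname{supp}X$ has size $k$. The support $V$ returned by a successful query of $S$ satisfies $|V\setminus U|\le|U\setminus V|\le k/20$.*

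*Proof.* The first inequality holds because $|V|\le k$. Let $d=|U\setminus V|$ and $y=Z+\mu\mathbf 1_S$. The entries of $y$ are at least $\mu+1$ on $U$ and lie in $[0,\mu+1/40]$ elsewhere. Success therefore gives
$$
(1+3\epsilon)\|y_{\overline U}\|_p^p\ge\|y_{\overline V}\|_p^p
\ge\|y_{\overline U}\|_p^p+d\left((\mu+1)^p-(\mu+\tfrac1{40})^p\right).
$$
For both values of $p$, the coefficient of $d$ is at least $3\mu/4$, and $|S|\mu^p\le2r$. Thus $\|y\|_p^p\le2(\|Z\|_p^p+|S|\mu^p)\le8r$. It follows that $d\le32\epsilon r/\mu=32\epsilon kt\le k/20$. ∎

### 6.1 Dependence on $k$

Take $q=2t^{2-p}$, so that $rq=2kt^2\le n$. Divide the blocks into groups of $k$ and query the union of each group. On success, Lemma 6.3 gives $|U\triangle V|\le k/10$. So in at least $9/10$ of that group's blocks, $V$ contains the correct position and no other.

This gives accuracy at least $\frac9{10}\cdot\frac{31}{32}>\frac45$. By Lemma 6.2, $m=\Omega(kt^p\log q)$. This is $\Omega(\frac k\epsilon\log\frac1\epsilon)$ for $p=1$ and $\Omega(k/\epsilon^2)$ for $p=2$.

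### 6.2 Dependence on $\delta$

We first reduce to $k=1$. Our queries have $\ell_p$ norm at most some fixed $B$. Append $k-1$ coordinates of value $3B$. A successful output has error at most $2B$, so its support must contain all of them. What remains is a valid $1$-sparse output on the other $n-k+1\ge n/k\ge1/(\delta\epsilon^2)$ coordinates.

Now take $k=1$, $r=t^p$ and $q=\lfloor1/(5\delta)\rfloor$, so that $rq\le1/(\delta\epsilon^2)$. Query every pair of positions within each block. Say that $i$ *wins* a pair containing it if the returned support is $\{i\}$.

By Lemma 6.3, the correct position wins every successful query that contains it. With probability at least $1-q\delta\ge4/5$ it wins all its pairs, and then no other position in its block can do so. Lemma 6.2 gives $m=\Omega(\epsilon^{-p}\log\frac1\delta)$.

### 6.3 Constant $\epsilon$

Finally, let $\epsilon>1/640$. Take $r=k$ and $q=\lfloor n/k\rfloor\ge\lfloor1/\delta\rfloor$, and run the decoder on $Z$ itself. On success,
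$$
\|\hat Z-Z\|_p^p\le2^p\|Z-X\|_p^p\le k/20 .
$$
Each element of $\operatorname{supp}X$ missing from the output costs at least $1$, so at most $k/20$ are missing. As in Section 6.1, this gives accuracy above $4/5$. Hence $m=\Omega(k\log\frac1\delta)$, which covers both summands and completes the proof of Theorem 6.1. ∎

## References

[AKO11] A. Andoni, R. Krauthgamer and K. Onak. Streaming algorithms via precision sampling. FOCS 2011.

[CCF02] M. Charikar, K. Chen and M. Farach-Colton. Finding frequent items in data streams. ICALP 2002.

[CD13] E. Candès and M. Davenport. How well can we estimate a sparse vector? *Appl. Comput. Harmon. Anal.*, 2013.

[CDD09] A. Cohen, W. Dahmen and R. DeVore. Compressed sensing and best $k$-term approximation. *J. Amer. Math. Soc.*, 2009.

[CLN+22] E. Cohen, X. Lyu, J. Nelson, T. Sarlós, M. Shechner and U. Stemmer. On the robustness of CountSketch to adaptive inputs. arXiv:2202.13736.

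[CM04] G. Cormode and S. Muthukrishnan. An improved data stream summary: the Count-Min sketch and its applications. LATIN 2004.

[CM06] G. Cormode and S. Muthukrishnan. Combinatorial algorithms for compressed sensing. SIROCCO 2006.

[DIPW10] K. Do Ba, P. Indyk, E. Price and D. Woodruff. Lower bounds for sparse recovery. SODA 2010; arXiv:1106.0365.

[Don95] D. Donoho. De-noising by soft-thresholding. *IEEE Trans. Inform. Theory*, 1995.

[FH09] D.-J. Feng and H. Hu. Dimension theory of iterated function systems. *Comm. Pure Appl. Math.*, 2009; arXiv:1002.2036.

[GLPS10] A. Gilbert, Y. Li, E. Porat and M. Strauss. Approximate sparse recovery: optimizing time and measurements. STOC 2010; arXiv:0912.0229.

[Hei92] S. Heinrich. Lower bounds for the complexity of Monte Carlo function approximation. *J. Complexity*, 1992.

[MP14] G. Minton and E. Price. Improved concentration bounds for Count-Sketch. SODA 2014; arXiv:1207.5200.

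[NSWZ18] V. Nakos, X. Shi, D. Woodruff and H. Zhang. Improved algorithms for adaptive compressed sensing. ICALP 2018; arXiv:1804.09673.

[Pos75] E. Posner. Random coding strategies for minimum entropy. *IEEE Trans. Inform. Theory*, 1975.

[PW11] E. Price and D. Woodruff. $(1+\epsilon)$-approximate sparse recovery. FOCS 2011; arXiv:1110.4414.

[PW13] E. Price and D. Woodruff. Lower bounds for adaptive sparse recovery. SODA 2013; arXiv:1205.3518.
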